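\documentclass[12pt]{article}
\usepackage{amssymb}
\usepackage{latexsym}
\usepackage{amsmath}

\newenvironment{rmk}{\begin{trivlist}\item[]{\bf Remark:} }
{\end{trivlist}}
\newenvironment{prf}{\begin{trivlist}\item[]{\bf Proof:} }
{\hfill $\Box$ \end{trivlist}}
\newtheorem{thm}{Theorem}
\newtheorem{prp}[thm]{Proposition}

\def\End{\mathop{\rm End}\nolimits}
\def\Hom{\mathop{\rm Hom}\nolimits}
\def\Ext{\mathop{\rm Ext}\nolimits}
\def\Nm{\mathop{\rm Nm}\nolimits}
\def\Pic{\mathop{\rm Pic}\nolimits}
\def\tr{\mathop{\rm tr}\nolimits}
\def\ch{\mathrm{ch}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\PP}{{\rm P}}
\newcommand{\OO}{{\mathcal{O}}}

\begin{document}
\title{Jumping loci of spinor-valued Higgs fields}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In the moduli space of semistable bundles on a Riemann surface of genus $g\ge 2$, the locus where $\End_0E\otimes K^{1/2}$ has at least $k$ independent sections has expected codimension $k(k-1)/2$, for $k$ of the parity given by the mod 2 index. We prove that it is non-empty whenever its expected dimension is non-negative, for every curve, spin structure, rank and degree, with a single exception in rank 2 and genus 3. The converse fails in each rank greater than 2. In rank 2, on a general curve, we show that the expected codimension is the true one as long as it does not exceed $g$.
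\end{abstract}

\section{Introduction}
Spinor-valued Higgs fields were studied in Oxbury's thesis \cite{Oxbury} and have recently been taken up again by Hitchin \cite{Hitchin}. They are the holomorphic sections of $\End_0E\otimes K^{1/2}$, where $E$ is a vector bundle on a curve $C$ and $K^{1/2}$ is a spin structure. This bundle has Euler characteristic zero, and topology fixes only the parity of the dimension $h(E)$ of its space of sections. Hitchin shows that $h(E)$ is 0 or 1 at a general point of the moduli space $M$ of bundles, and that in the even case it jumps on a Pfaffian divisor. He gives the expected codimension $\binom k2$ and the cohomology class of each further locus $M_k=\{h\ge k\}$, and evaluates one of them: in rank 2, odd degree and genus 2, the locus $M_3$ consists of 8 points, as Oxbury had found geometrically.

Do the further jumps really occur? We show that they all do. If $k$ has the right parity and $\binom k2\le \dim M$, then $M_k$ is non-empty, whatever the curve, spin structure, rank and degree. There is one exception, and it is the very next finite case after the 8 points: on a plane quartic no stable bundle of rank 2 and odd degree has $h(E)=4$. The two finite cases which follow, in genus 6 and 8, have classes of degree $2^{16}$ and $2^{26}$.

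One would also like a converse on a general curve, as in Brill-Noether theory. We shall see that this is false in every rank $n\ge 3$. In rank 2 we prove part of it: $M_k$ has the expected codimension when $\binom k2\le g$, and is irreducible and normal when $\binom k2\le g-2$. Beyond that range we determine neither its dimension nor when it becomes empty.

The closest earlier work concerns two related problems. For Prym varieties the loci are again skew-symmetric; existence is due to Bertram \cite{Bertram}, the class to De Concini and Pragacz \cite{DP} and the dimension to Welters \cite{Welters}. For sections of a rank 2 bundle with canonical determinant, Lange, Newstead and Park \cite{LNP}, following suggestions of Bertram, Feinberg and Mukai, proved existence in many cases by evaluating a degeneracy class with Thaddeus's formula \cite{Thad} and the Hecke correspondence. We follow their strategy in rank 2. What allows us to complete it is a change of variables after which the class has non-negative coefficients. In higher rank we construct the bundles directly.

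The next section states the theorems and recalls how a jump is detected. Section \ref{stair} contains the positivity formula, and Sections \ref{two} and \ref{higher} prove existence in rank 2 and in higher rank. In the last section we obtain the dimension statement from Welters's theorem.

\section{Jumping loci}\label{loci}
Let $C$ be a compact Riemann surface of genus $g\ge2$ with a spin structure $\theta=K^{1/2}$, and let $M$ be the moduli space of semistable bundles of rank $n\ge2$ with a fixed determinant of degree $d$. It has dimension $(n^2-1)(g-1)$. Put
\[h(E)=\dim H^0(C,\End_0E\otimes\theta).\]
By \cite[Proposition 1]{Hitchin} this number is even if $n$ is odd, and congruent to $d+h^0(\theta)$ mod 2 if $n$ is even. We call $k\ge0$ \emph{admissible} if it has this parity, and write $M_k\subset M$ for the set of points represented by a semistable bundle with $h(E)\ge k$. When $n$ and $d$ are coprime all these bundles are stable.

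\begin{thm}\label{main}
Let $k$ be admissible and $\binom k2\le (n^2-1)(g-1)$. Then $M_k$ is non-empty, unless $(n,g,k)=(2,3,4)$ and $d$ is odd. In that case $M_k$ is empty for every non-hyperelliptic curve.
\end{thm}

\begin{thm}\label{excess}
Fix $n\ge3$. If $g$ is large enough, then for every $C$, $\theta$ and $d$ there is a semistable bundle with $h(E)\ge (n+\frac13)\sqrt{2g}$. In particular there are non-empty loci $M_k$ of negative expected dimension.
\end{thm}

\begin{thm}\label{dim}
Let $n=2$, let $C$ be general and $k$ admissible, and let $M_k^s$ be the stable part of $M_k$. Every component of $M^s_k$ has codimension at least $\min(\binom k2,g)$ and at most $\binom k2$. If $\binom k2\le g-2$ then $M_k^s$ is non-empty, irreducible and normal.
\end{thm}

We use Mumford's description \cite{Mumford} of the space of sections. Take a family $\mathcal E$ of bundles over a smooth base $B$, with projection $\pi:B\times C\rightarrow B$, and put $V=\End_0\mathcal E\otimes\theta$. For an effective divisor $D$ of large degree, the residue of the trace form makes $\mathcal W=\pi_*(V(D)/V(-D))$ an orthogonal bundle. The subbundles $\mathcal A=\pi_*V(D)$ and $\mathcal A'=\pi_*(V/V(-D))$ are maximal isotropic, they meet over $b\in B$ in $H^0(C,V_b)$, and $\mathcal A\rightarrow\mathcal W/\mathcal A'\cong\mathcal A'^*$ represents $R\pi_*V$.

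Near $b$ we may split off a summand in which the two subbundles are transverse, and then one is the graph of a skew form on the other. This gives a local map
\begin{equation}\label{local}
\kappa:B\rightarrow\Lambda^2H^0(C,V_b)^*,\qquad \kappa(b)=0,
\end{equation}
such that $h$ is the corank of $\kappa$. As in \cite[Proposition 2]{Hitchin}, the derivative of $\kappa$ at $b$ is, up to a constant, the Kodaira-Spencer map followed by the transpose of the bracket
\begin{equation}\label{bracket}
\Lambda^2H^0(C,\End_0E\otimes\theta)\rightarrow H^0(C,\End_0E\otimes K),\qquad E=\mathcal E_b.
\end{equation}

For the global picture let $s_k$ be the Schur function of the staircase partition $(k-1,k-2,\dots,1)$, written as a polynomial in the power sums $p_j$. It coincides with Schur's $P$-function of the same partition, and so involves only odd $j$ \cite[III.8]{Mac}. The following is the criterion of \cite[Section 6]{Hitchin}; we derive it as in \cite{DP}.

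\begin{prp}\label{class}
Let $B$ be compact and connected, let $k$ be admissible, and put $p_j=-\frac12\,j!\,\ch_j(R\pi_*V)$ for odd $j$. If $s_k\neq0$ in $H^*(B,\Q)$, then $h(\mathcal E_b)\ge k$ for some $b$.
\end{prp}
\begin{prf}
Choose a topological bundle $G$ with $\mathcal A\oplus G$ trivial. Then the orthogonal bundle $\mathcal W\oplus G\oplus G^*$ has a trivialization in which $\mathcal A\oplus G$ is constant, and $S=\mathcal A'\oplus G^*$ defines a map from $B$ to one component of the Grassmannian of maximal isotropic subspaces. The subspaces meeting the constant one in dimension at least $k$ form a Schubert variety. By \cite[Section 6]{Pragacz} its class is the staircase $P$-function, evaluated by setting $\exp(2\sum_{j\,{\rm odd}}p_j/j)=c(S^*)$. Since $S^*$ and $-R\pi_*V$ differ by a trivial bundle, this class pulls back to $s_k$. The pull-back vanishes if the image of $B$ misses the Schubert variety.
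\end{prf}

\section{The staircase}\label{stair}
In rank 2 the power sums will turn out to depend linearly on $j$, so we study $s_k$ at $p_j=m+j\tau$. Up to normalization this is the Umemura polynomial of the fifth Painlev\'e equation \cite{NY}. The expansion below resembles the one given for the sixth equation in \cite{NOOU}, but we have not found it in the literature.

Put $N=\binom k2$ and $H_k=\prod_{a=1}^{k-1}(2a-1)^{k-a}$. By the hook length formula, $p_1^N$ has coefficient $1/H_k$ in $s_k$. For $I\subset\{1,\dots,k-1\}$ with complement $J$, let $|I|$ denote the \emph{sum} of the elements of $I$, and set
\[d_I=\prod_{a\in I,\,b\in J}\frac{a+b}{|a-b|},\qquad \Pi_a(m)=(m+a-1)(m+a-3)\cdots(m-a+1).\]

\begin{prp}\label{expand}
If $p_j=m+j\tau$ for all odd $j$, then
\[H_ks_k=\sum_I d_I\,\tau^{|I|}\prod_{a\in J}\Pi_a(m).\]
Moreover $\sum_{|I|=i}d_I=\binom Ni$.
\end{prp}
\begin{prf}
Put $r=k-1$, assume $\tau\neq0$, and write $\doteq$ for equality up to a non-zero numerical factor. On the space $\mathcal P$ of polynomials $f(z)$ of degree less than $r$ define
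\[\ell_\nu(f)=\tau f(1)+\nu f(-1),\qquad D_\nu f=\frac{\tau f(z+1)-(z-\nu)f(z-1)-\ell_\nu(f)}{z}.\]
Then $D_\nu$ is a triangular automorphism of $\mathcal P$ with diagonal entries $-1$. We compute in two ways the top degree form
\[\omega=\ell_m\wedge\ell_{m-1}D_m\wedge\dots\wedge\ell_{m-r+1}D_{m-r+2}\cdots D_m,\]
which we identify with its value on the basis $1,z,\dots,z^{r-1}$.

First let $S^\nu_a(f)=\tau^af(a)-(-1)^a\Pi_a(\nu)f(-a)$, so that $S_0^\nu=0$ and $S_1^\nu=\ell_\nu$. From $\Pi_{a+1}(\nu)=(\nu+a)\Pi_a(\nu-1)$ and $\Pi_a(\nu-1)=(\nu-a)\Pi_{a-1}(\nu)$ we obtain
\[a\,S_a^{\nu-1}D_\nu\equiv S^\nu_{a+1}+\tau(\nu-a)S^\nu_{a-1}\pmod{\ell_\nu}.\]
By induction on the number of factors, $\omega\doteq S_1^m\wedge\dots\wedge S_r^m$. Expanding each factor into its two terms gives a sum over $I$ of Vandermonde determinants, with nodes $a$ for $a\in I$ and $-a$ for $a\in J$. Such a determinant is $d_I\prod_{a\in J}(-1)^{a-1}$ times the one with nodes $1,\dots,r$. The signs cancel those in $S_a^m$, and hence
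\[\omega\doteq\sum_I d_I\,\tau^{|I|}\prod_{a\in J}\Pi_a(m).\]

Next, for any polynomial $\rho$, put
\[\mathcal L_\nu(\rho)=\rho(\partial_w)\,e^{\nu w+\tau(e^{2w}-1)/2}\big|_{w=0}=e^{-\tau/2}\sum_{i\ge0}\frac{(\tau/2)^i}{i!}\rho(\nu+2i).\]
The series shows that
\begin{equation}\label{shift}
\mathcal L_\nu(\rho(z+1))=\mathcal L_{\nu+1}(\rho),\qquad \mathcal L_\nu((z-\nu)\rho)=\tau\mathcal L_{\nu+2}(\rho).
\end{equation}
Let $T^\nu_a(f)=\mathcal L_\nu(z^{2a-1}f)$ and $\Omega_a^\nu=T_1^\nu\wedge\dots\wedge T_a^\nu$. By (\ref{shift}),
\[T_a^\nu(D_\nu f)=\tau\mathcal L_{\nu+1}\big(((z-1)^{2a-2}-(z+1)^{2a-2})f\big)-\mathcal L_\nu(z^{2a-2})\,\ell_\nu(f).\]
For $a=1$ this is $-\ell_\nu(f)$. For $a>1$ the polynomial multiplying $f$ is odd and of degree exactly $2a-3$. Therefore $D_\nu^*\Omega_a^\nu\doteq\tau^{a-1}\ell_\nu\wedge\Omega_{a-1}^{\nu+1}$. Starting from $\nu=m-r+1$, $a=r$ and applying this $r$ times gives
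\[\Omega_r^{m-r+1}\doteq\tau^{\binom r2}\omega.\]

Finally, the Jacobi-Trudi formula says that $s_k$ is the determinant of the coefficients of $t^{2a-1}$ in $t^j\phi$, for $1\le a\le r$ and $0\le j<r$, where $\phi=\exp\sum p_it^i/i$. The even power sums are at our disposal, so we may put $t=\tanh w$ and take $\phi=e^{mw+\tau(e^{2w}-1)/2}$. Multiplying the functions $t^j\phi$ by the even function $\cosh^{r-1}w$, and using odd derivatives in $w$ in place of odd coefficients in $t$, are triangular operations with constant entries. The functions $t^j\cosh^{r-1}w$ span the same space as the $e^{(2j-r+1)w}$. Hence $s_k\doteq\det\big(\mathcal L_{\nu+2j}(z^{2a-1})\big)$ with $\nu=m-r+1$. By (\ref{shift}), $\tau^j$ times this entry is the value of $T_a^\nu$ on the monic polynomial $\prod_{l<j}(z-\nu-2l)$. Thus $\tau^{\binom r2}s_k\doteq\Omega_r^{\nu}$, and $s_k\doteq\omega$.

The part of degree $N$ in $H_ks_k$ is $(m+\tau)^N$, and $d_\emptyset=1$. This fixes the constant and also proves the last assertion.
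\end{prf}

\section{Rank two}\label{two}
\subsection{Intersection numbers}
For odd degree we apply Proposition \ref{class} to the universal bundle $U$ over $B=M$. Newstead's classes \cite{New} are defined by $c_2(\End_0U)=2\alpha f-\beta+4\psi$ and $\psi^2=\gamma f$, where $f$ is the fundamental class of $C$ and $\psi\in H^3(M)\otimes H^1(C)$. Grothendieck-Riemann-Roch gives $\ch(R\pi_*V)=\pi_*(1+2\cosh\sqrt{-c_2})$, so that
\begin{equation}\label{pj}
p_j=\alpha\beta^{(j-1)/2}-2(j-1)\gamma\beta^{(j-3)/2}.
\end{equation}
Write $\langle G\rangle$ for the value on $[M]$ of a polynomial $G(\alpha,\beta,\gamma)$ of weighted degree $3g-3$. Thaddeus's formula \cite{Thad} states that, for $a+2b+3c=3g-3$,
\begin{equation}\label{thad}
\langle\alpha^a(-\beta)^b\gamma^c\rangle=2^{2g-2-c}\frac{g!\,a!}{(g-c)!}\,\lambda_{g-1-b-c},
\end{equation}
where $\sum\lambda_ls^{2l}=s/\sin s$ and $\lambda_l=0$ for $l<0$.

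For even degree we take for $B$ the projective bundle $\PP(U_x)$ over the odd moduli space. It parametrizes the kernels of surjections $E\rightarrow\C_x$, all of which are semistable. Let $\xi$ be the first Chern class of the tangent bundle along the fibres, so that $\xi^2=\beta$. The modification adds $e^{-\xi}-e^{\xi}$ to $\ch(R\pi_*V)$, which means that (\ref{pj}) holds with $\alpha+\xi$ in place of $\alpha$. We now define $\langle G\rangle=-\frac12\xi\,G(\alpha+\xi,\beta,\gamma)[B]$. Integration along the fibres turns $\frac12\xi(\alpha+\xi)^a$ into $\sum_l\binom a{2l}\alpha^{a-2l}\beta^l$. So (\ref{thad}) holds again, with the generating function multiplied by $-\cos s$; that is, $\sum\lambda_ls^{2l}=-s\cot s$.

Thus $\lambda_0=1$ for odd degree and $\lambda_0=-1$ for even degree, while for $l\ge1$
\begin{equation}\label{lambda}
\lambda_l=\frac2{\pi^{2l}}\sum_{i\ge1}\frac{(-1)^{d(i-1)}}{i^{2l}}\ge\frac{2(1-4^{-l})}{\pi^{2l}}.
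\end{equation}

Now substitute
\[\alpha=m+\tau,\qquad\beta=-1,\qquad\gamma=\tau/2\]
in $G$, and let $G_{j,i}$ be the coefficient of $m^j\tau^i$ in the result.

\begin{prp}\label{XY}
We have $\langle G\rangle=2^{2g-2}g!\,(Y+\lambda_0X)$, where
\[Y=\sum_{l\ge1}(2l-1)!\,\lambda_l\,G_{2l-1,g},\qquad X=\sum_{i+j=g-1}\frac{(-1)^j}{j+1}\,G_{j,i}.\]
\end{prp}
\begin{prf}
The monomial in (\ref{thad}) becomes $2^{-c}(m+\tau)^a\tau^c$, which is homogeneous of degree $g-1+2l$ with $l=g-1-b-c$. If $l<0$ then $X=Y=0$. If $l>0$ then $X=0$ and $Y=2^{-c}\lambda_l\,a!/(g-c)!$. If $l=0$ then $Y=0$ and $a+1=g-c$, so that $X=2^{-c}\int_0^1(1-s)^a\,ds=2^{-c}a!/(g-c)!$.
\end{prf}

The substitution turns (\ref{pj}) into $p_j=(-1)^{(j-1)/2}(m+j\tau)$. By homogeneity and Proposition \ref{expand}, applied with $m$ and $\tau$ divided by $\sqrt{-1}$, it turns $H_ks_k$ into
\begin{equation}\label{F}
F(m,\tau)=\sum_Id_I\,\tau^{|I|}\prod_{a\in J}Q_a(m),
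\end{equation}
where $Q_0=1$, $Q_1=m$ and $Q_{a+1}=(m^2+a^2)Q_{a-1}$. Every coefficient $F_{j,i}$ is non-negative. Consequently there will be no cancellation in $Y$, and we have only to control $X$.

\subsection{Non-vanishing}
\begin{prp}\label{nonzero}
If $\binom k2\le3g-3$ then $s_k\neq0$ in $H^*(B,\Q)$, except when $(g,k)=(3,4)$ and $d$ is odd.
\end{prp}
\begin{prf}
We may assume $k\ge2$, and we look for a multiple $G$ of $s_k$ with $\langle G\rangle\ne0$. By (\ref{thad}), the value of $\langle\gamma G\rangle$ in genus $g+1$ is $2(g+1)$ times that of $\langle G\rangle$ in genus $g$. It is therefore enough to take the least genus allowed.

Put $e=3g-3-N$ and $G=\alpha^eH_ks_k$, which becomes $(m+\tau)^eF$. The term $l=g-1$ alone gives
\begin{equation}\label{lower}
Y\ge\lambda_{g-1}(3g-3)!/g!>0,
\end{equation}
while
\begin{equation}\label{X}
X=\sum_{i+j=g-1-e}(-1)^jF_{j,i}\int_0^1s^j(1-s)^e\,ds.
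\end{equation}
For $k=g=4$ we have $e=3$, and $X=0$ because $F$ has no constant term. From now on $g=\lceil N/3\rceil+1$, so that $e=2$ if $k\equiv2$ mod 3 and $e=0$ otherwise.

\medskip\noindent\emph{The cases $k\le7$.} For odd degree, (\ref{F}) gives the following values.
\[\begin{array}{c|c|c|c}
k&g&Y&X\\ \hline
2&2&1/2&0\\
3&2&1/2&5/2\\
4&3&32/3&-32/3\\
5&5&25344/5&-144/5\\
6&6&1662500/3&-471800/3\\
7&8&4851919625&-136747625
\end{array}\]
For example, when $k=6$ the coefficient of $\tau^6$ in $F$ is
\begin{multline*}
840\,Q_2Q_3Q_4+3675\,Q_1Q_3Q_5+490\,Q_4Q_5\\
=5005m^9+115500m^7+715890m^5+1414000m^3+312480m,
\end{multline*}
and the numbers $F_{5-i,i}$ are $6160$, $92400$, $241920$, $564480$, $604800$, $0$. When $k=7$ the numbers $F_{7-i,i}$ are $2973880$, $62451480$, $307510560$, $1106683200$, $2133802440$, $1611527400$, $638215200$, $0$, and the bound $Y\ge277797765$ from (\ref{lower}) is already enough.

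We see that $Y+X>0$ except for $k=4$. For even degree $X$ is the same and $Y$ is positive, so $Y-X>0$ for $k\neq3$. For $k=3$ we have $Y=1$ and $Y-X\neq0$.

\medskip\noindent\emph{An estimate for $k\ge8$.} We shall show that $|X|<Y$. By (\ref{lambda}) and (\ref{lower}),
\[Y\ge Y_0=1.99\,\pi^{2-2g}(3g-3)!/g!.\]
Let $w_a=2^aQ_a(1/2)$. Then $w_{a+1}=(1+4a^2)w_{a-1}$, and $w_1,w_2,\dots$ are
\[1,\ 5,\ 17,\ 185,\ 1105,\ 18685,\ 160225,\ 3680945,\ 41177825,\ \dots\]
We have $w_a\le4^a$ exactly when $a\le4$. Hence, for every $I$,
\[4^{|I|}\prod_{a\in J}w_a\le W=4^{10}w_5w_6\cdots w_{k-1}.\]
Since the coefficients are non-negative, $2^{-j}F_{j,i}$ is at most the value at $m=1/2$ of the coefficient of $\tau^i$ in $F$. For the terms in (\ref{X}) we have $N-i-j=2g-2$, and using $\sum_{|I|=i}d_I=\binom Ni$ we find
\begin{equation}\label{Fbound}
F_{j,i}\le4^{1-g}\,W\binom Ni4^{-i}.
\end{equation}
The integrals in (\ref{X}) are at most $1/(e+1)$, so
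\[|X|\le X_0=4^{1-g}(5/4)^N\,W/(e+1).\]
This settles four cases:
\[\begin{array}{c|c|c|c}
k&g&X_0<&Y_0>\\ \hline
8&11&5.8\times10^{14}&1.5\times10^{15}\\
10&16&1.13\times10^{28}&1.38\times10^{28}\\
11&20&1.7\times10^{35}&4.2\times10^{39}\\
12&23&1.5\times10^{45}&5.5\times10^{48}
\end{array}\]

\medskip\noindent\emph{The cases $k\ge13$.} Replace $k\ge10$ by $k+3$. Then $e$ is unchanged and $g$ increases by $k+1$. The recursion gives $w_a\le(a-1)^a$ for $a\ge8$, so $X_0$ is multiplied by
\[\Big(\frac{125}{256}\Big)^{k+1}w_kw_{k+1}w_{k+2}\le\Big(\frac{125}{128}\Big)^{k+1}\frac{k+1}{k-1}\Big(\frac{k^3}2\Big)^{k+1}\le\Big(\frac{k^3}2\Big)^{k+1}.\]
Since $g\ge16$, $Y_0$ is multiplied by
\[\prod_{i=g}^{g+k}\frac{3i(3i-1)(3i-2)}{\pi^2(i+1)}\ge(2g^2)^{k+1}.\]
Now $4g^2\ge k^3$: this is clear for $k=10$, and follows from $g>k(k-1)/6$ for $k\ge11$. So $X_0<Y_0$ for all $k\ge10$ by induction.

\medskip\noindent\emph{The case $k=9$.} Here $g=13$, $e=0$ and $4^{-12}W<7.62\times10^{17}$. The terms of (\ref{X}) alternate in sign. The sum of $\binom{36}i4^{-i}/(13-i)$ over even $i\le12$ is less than $345$, and so is the sum over odd $i\le 12$. Thus (\ref{Fbound}) gives $|X|<2.63\times10^{20}$.

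On the other hand, if $|I|=13$ then $|J|=23$, so $J$ contains 7 or 8 and the coefficient of $m^{21}$ in $\prod_JQ_a$ is at least $56$. The terms $l=12$ and $l=11$ then give $Y\ge(1+56\pi^2/506)Y_0>2Y_0>2.78\times10^{20}$.
\end{prf}

Together with Proposition \ref{class}, this proves the existence statement of Theorem \ref{main} in rank 2.

\begin{rmk}
If $d$ is odd and $\binom k2=3g-3$, the class of $M_k$ has degree $2^{2g-2}g!\,(Y+X)/H_k$. For $g=2,3,6,8$ this is $8$, $0$, $2^{16}$, $2^{26}$. The first number is the count of \cite{Oxbury,Hitchin}.
\end{rmk}

\subsection{The exception}
\begin{prp}
Let $C$ be a non-hyperelliptic curve of genus $3$, $\theta$ an odd spin structure and $E$ a stable bundle of rank $2$ and odd degree. Then $h(E)<4$.
\end{prp}
\begin{prf}
The bundle $V=\End_0E$ is semistable, has no sections, and satisfies $\Lambda^2V\cong V\cong V^*$. Suppose $h(E)\ge4$. The quadratic map $\det:H^0(V\otimes\theta)\rightarrow H^0(K)=\C^3$ then has a non-trivial zero, which is a nilpotent Higgs field. Let $L\subset E$ be its kernel. The line bundle $\Hom(E/L,L)$ has odd negative degree and its product with $\theta$ is effective, so that product is $\OO(x)$ for a point $x$. Thus $V\otimes\theta$ is filtered with quotients $\OO(x)$, $\theta$, $K(-x)$, which have $1$, $1$, $2$ independent sections. It follows that $h(E)=4$, that all these sections lift, and that $H^0(V\otimes\theta)$ generates a subsheaf $\mathcal F$ of rank 3.

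We have an exact sequence $0\rightarrow A^{-1}\rightarrow\OO^4\rightarrow\mathcal F\rightarrow0$ with $A=\det\mathcal F\subset\theta^3$. If the four sections of $A$ which define it span a space of dimension $4-t$, then $\mathcal F=\OO^t\oplus\mathcal F'$ with $\det\mathcal F'=A$. Here $t\le2$, since $\mathcal F$ is not trivial.

If $t=2$ then $A\subset V\otimes\theta$ moves in a pencil, so has degree at least 3, contrary to semistability. If $t=1$ then $h^0(A)\ge3$, so $A=K$ or $\deg A\ge5$. Both are impossible, because $A=\Lambda^2\mathcal F'\subset V\otimes K$. If $t=0$ then $A=\theta^3$, and $\mathcal F^*=V\otimes\theta^{-1}$ is the kernel of the evaluation map on $H^0(\theta^3)$. Let $s$ be the section of $\theta$. The kernel of evaluation on $sH^0(K)$ is a rank 2 subsheaf of $\mathcal F^*$ with determinant $K^{-1}$. Then $K^{-1}\subset\Lambda^2\mathcal F^*=V\otimes K^{-1}$ gives a section of $V$, again a contradiction.
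\end{prf}

\section{Higher rank}\label{higher}
In a family of curves with spin structure, the existence of a semistable bundle with $h\ge k$ is a closed condition, by semicontinuity and semistable reduction \cite{Langton}. We may therefore take $C$ to be general. Then $\epsilon=h^0(\theta)$ is 0 or 1, and for $r^2\le g$ the locus
\[W_r=\{L\in\Pic^0(C):h^0(L\theta)\ge r\}=-W_r\]
has pure codimension $r^2$, its class being a positive multiple of $\Theta^{r^2}$ \cite{ACGH}. Tensoring with a line bundle or dualizing does not change $h$, so only $\pm d$ modulo $n$ matters.

Put $y=\sqrt{2g-2}$. By parity, the existence statement in rank $n$ amounts to finding a semistable bundle with
\begin{equation}\label{goal}
(h+1)(h+2)>(n^2-1)y^2.
\end{equation}
This inequality follows from $h+\frac32\ge ny$, and it implies $h+\frac32>\sqrt{n^2-1}\,y$.

We need the following standard source of stable bundles (compare \cite{Ramanan}).

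\begin{prp}\label{stable}
Let $P_1,P_2$ be stable of rank $p$ and $R$ stable of rank $q$, with $p\deg R-q\deg P_i=1$. Let $e_i\in\Ext^1(R,P_i)$ be non-zero, and linearly independent if $P_1\cong P_2$. Then the extension $0\rightarrow P_1\oplus P_2\rightarrow E\rightarrow R\rightarrow0$ which they define is stable.
\end{prp}
\begin{prf}
Consider first the extension $E'$ of $R$ by $P_2$. Its rank and degree are coprime, so if it is not stable it has a stable subbundle $F$ of smaller rank and greater slope. Then $F$ maps non-trivially to $R$, and $\mu(P_2)<\mu(F)\le\mu(R)$. No fraction with denominator less than $p+q$ lies strictly between these two slopes. So $F\cong R$, which splits the extension, and we conclude that $E'$ is stable. The same argument applies to $E$ as an extension of $E'$ by $P_1$. This does not split, because the kernel of $\Ext^1(R,P_1)\rightarrow\Ext^1(E',P_1)$ is $\Hom(P_2,P_1)e_2$.
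\end{prf}

\subsection{Degrees $0$ and $\pm1$}\label{lines}
Take distinct $L_1,\dots,L_n\in\Pic^0(C)$ with $L_iL_j^{-1}\in W_{r_{ij}}$, and let $E_0$ be their direct sum. Let $E$ be the kernel of a map $E_0\rightarrow\C_x$ which is non-zero on every summand. The only subsheaves of degree zero in $E_0$ are the partial sums, and none of the non-zero ones lies in $E$. So $E$ is stable, of degree $-1$. The endomorphisms of $E_0$ which preserve $E$ form a subsheaf of colength $n-1$, and hence
\[h(E)\ge b=2\sum_{i<j}r_{ij}-(n-1)(1-\epsilon),\qquad h(E_0)\ge b+n-1.\]
We have two ways of choosing the line bundles.
\begin{enumerate}
\item[(i)] If $r^2+r'^2\le g-1$, any translates of $W_r$ and $W_{r'}$ meet in positive dimension. So we can add to a given list a new line bundle, distinct from the others, whose differences from two chosen members lie in $W_r$ and $W_{r'}$.
\item[(ii)] Three line bundles with prescribed $r_{12},r_{13},r_{23}$ exist if each $r_{ij}^2\le g$ and $\sum r_{ij}^2\le2g$. They are distinct if each $r_{ij}>\epsilon$.
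\end{enumerate}
To see (ii), pull back the classes $\Theta^{r_{ij}^2}$ to $\Pic^0\times\Pic^0$ by the two projections and the difference map. In linear coordinates which diagonalize $\Theta$, the product is a sum of non-negative constant forms, indexed by triples of subsets of $\{1,\dots,g\}$ of sizes $r_{ij}^2$. A term is non-zero if no index belongs to all three subsets, and the inequalities allow such a choice.

\medskip\noindent\emph{Rank $3$.} Let $k\ge4$ be the largest even number with $\binom k2\le8(g-1)$. We want $b\ge k$. Put $v=k/2+1$. For $v\ge5$,
\[2g\ge(2v^2-5v+11)/4\ge(v^2+2)/3.\]
Write $v$ as a sum of three integers $r_{ij}$ which differ by at most 1. Then $\sum r_{ij}^2\le(v^2+2)/3\le2g$, and twice the largest square is at most $1+\sum r_{ij}^2$. So (ii) deals with $k\ge10$, and with $k=8$ if $\epsilon=0$.

If $\epsilon=1$ and $k=4,6,8$, so that $g\ge2,3,5$, we use (i) with $(r_{12},r_{13},r_{23})=(1,1,0)$, $(1,1,1)$, $(2,2,0)$ respectively. If $\epsilon=0$ and $k\le6$, so that $g\le4$, we use (ii) with $(1,1,1)$ for $g=2,3$ and with $(2,1,1)$ for $g=4$. This gives $b\ge k$, except that for $g=3$, $\epsilon=0$ we have $b=4$ and $k=6$. In that case $E_0$ still serves for degree 0, and degree $\pm1$ is treated in Proposition \ref{quartic} below.

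\medskip\noindent\emph{Rank $n\ge4$.} Suppose $g\ge3$ and put $s=\lfloor y\rfloor\ge2$. Start from the three line bundles above and apply (i) repeatedly with $r=\lceil s/2\rceil$, $r'=\lfloor s/2\rfloor$. Each step increases $b$ by at least $2s-1\ge y$, so it is enough to check $b+\frac32\ge4y$ for $n=4$. For $g=3,4,5$ we have $b\ge7,9,11$, which suffices. For $g\ge6$ we have $2s-1>\frac54y$, and so $b+\frac32>(\sqrt8+\frac54)y>4y$.

If $g=2$, fix a non-trivial $A\in W_1$. Choose successively $L_{2j}=L_{2j-1}A$, and $L_{2j+1}$ general in the curve $L_{2j-1}W_1$. These bundles are distinct, and at least $\lfloor n/2\rfloor+n-2$ pairs differ by a point of $W_1$. Hence $b\ge2\lfloor n/2\rfloor+n-3\ge\sqrt2\,n-\frac32$.

\begin{prp}\label{quartic}
If $g=3$ and $h^0(\theta)=0$, there is a stable bundle of rank $3$ and degree $-2$ with $h\ge6$.
\end{prp}
\begin{prf}
The pairs $(x_1,x_2)$ with $h^0(\theta(x_1-x_2))\neq0$ form a symmetric curve in $C\times C$ disjoint from the diagonal, the Scorza correspondence. Let $S$ be the normalization of a component. For a point of $S$ put $L_i=\theta^{-1}(x_i)$. If $i\neq j$ there is a non-zero map $\sigma_i:L_i\rightarrow L_j\theta$, unique up to scale. It induces a surjection from the 3-dimensional space $H^1(L_i)$ to the 2-dimensional space $H^1(L_j\theta)$. Let $e_i$ span the kernel $\mathcal K_i$. By Proposition \ref{stable} these classes define a stable extension $0\rightarrow L_1\oplus L_2\rightarrow E\rightarrow\OO\rightarrow0$. The extensions form a family over $S$, with subbundle $\mathfrak n=L_1\mathcal K_1^{-1}\oplus L_2\mathcal K_2^{-1}$.

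The bundle $\End_0E$ is filtered with quotients $\mathfrak n$, $\mathfrak l=\End\mathfrak n$ and $\mathfrak n^*$. The space $H^0(\mathfrak n\theta)$ has dimension 2, and $H^0(\mathfrak l\theta)$ has the basis $\sigma_1,\sigma_2$. Both $\sigma_i$ lift, because $\sigma_ie_i=0$. So $h(E)\ge4$.

Suppose equality holds throughout $S$. We compute the degree of $R\pi_*(\End_0E\otimes\theta)$ on $S$ in two ways, using Serre duality. Directly, it is $2\deg H^0(\mathfrak n\theta)+2\deg H^0(\mathfrak l\theta)$. From the filtration it is the same number minus $2\deg H^1(\mathfrak n\theta)$. Hence $\deg H^1(\mathfrak n\theta)=0$.

But let $\delta_i$ be the degree of $x_i^*K$ on $S$. The bundles $H^1(L_i)=H^0(K\theta(-x_i))^*$ and $H^1(L_i\theta)=H^0(K(-x_i))^*$ have degrees $\frac32\delta_i$ and $\delta_i$. The line bundle $H^0(\theta(x_j-x_i))$ spanned by $\sigma_i$ is isomorphic, by the residue at $x_j$, to $x_j^*\theta^{-1}$. Therefore $\deg\mathcal K_i=\frac32\delta_i-2\delta_j$, and
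\[\deg H^1(\mathfrak n\theta)=\sum_i(\delta_i-2\deg\mathcal K_i)=2(\delta_1+\delta_2)>0.\]
So $h(E)>4$ at some point of $S$, and there $h(E)\ge6$ by parity.
\end{prf}

\subsection{Other degrees}\label{other}
Now let $d\not\equiv0,\pm1$ mod $n$. We use induction on $n$. For $2\le p<n$ and any degree there is then a semistable bundle $P$ of rank $p$ for which $u=h(P)+\epsilon=h^0(\End P\otimes\theta)$ satisfies
\begin{equation}\label{u}
(u+1)(u+2)>(p^2-1)y^2.
\end{equation}
This includes the exceptional case, where $h(P)=2$ and $\epsilon=1$. By (\ref{u}) and parity, $u$ is odd and at least 3 if $p=2$, and $u\ge4$ if $p\ge3$.

Suppose $c=\gcd(n,d)>1$. Take $p=n/c$ and $E=P^{\oplus c}$. Since $p^2y^2<\frac43(u+1)(u+2)\le4u^2$, we have $h(E)=c^2u-\epsilon\ge ny-1$, and (\ref{goal}) follows.

Suppose $n$ and $d$ are coprime. After changing the sign of $d$ if necessary, there are integers $p,d'$ with $pd-nd'=1$ and $2\le p<n/2$. Take $P$ of rank $p$ and degree $d'$, and $R$ of rank $q=n-2p$ and degree $d-2d'$, each with $h$ as large as possible. Both are stable, and $h(R)+\frac32>(q-1)y$, even when $q=1$ or we are in the exceptional case. The space $\Ext^1(R,P)$ has dimension $pq(g-1)+1$, so Proposition \ref{stable} gives a stable extension $E$ of $R$ by $P\oplus P$.

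The trace-free endomorphisms which preserve $P\oplus P$ form an extension of the block diagonal ones, $\mathfrak l$, by $\mathfrak n=R^*\otimes(P\oplus P)$. Consequently
\begin{equation}\label{step}
h(E)\ge h^0(\mathfrak l\theta)+\chi(\mathfrak n\theta)+t=4u+h(R)-2+t,
\end{equation}
where $t$ is the dimension of the cokernel of the connecting map $H^0(\mathfrak l\theta)\rightarrow H^1(\mathfrak n\theta)$. So (\ref{goal}) holds as soon as $4u-2\ge(2p+1)y$.

For $p\ge3$ this is true, because
\[(2p+1)^2y^2<\tfrac{49}8(u+1)(u+2)\le(4u-2)^2\]
when $u\ge4$. For $p=2$ the same argument, with $\frac{25}3$ in place of $\frac{49}8$, works for $u\ge7$. If $u=5$ then (\ref{u}) gives $y^2\le12$, and $5y<18$. If $u=3$ then $y^2\le6$, and $5y\le10$ unless $g=4$.

There remains the case $p=2$, $u=3$, $g=4$. Here $\epsilon=0$, since otherwise $h(P)\ge4$. If $h(R)\ge6q-3$, then (\ref{step}) already gives $h(E)+\frac32\ge(q+4)\sqrt6=ny$. If not, fix a non-zero map $a:P\rightarrow R\theta$, which exists by Riemann-Roch. Its compositions with the Higgs fields of $P$ and of $R$ span a subspace of dimension at most $6q-1$ in $\Hom(P,RK)=\Ext^1(R,P)^*$, a space of dimension $6q+1$. Choose independent classes $e_1,e_2$ which annihilate this subspace. Then $(a,0)$ and $(0,a)$ annihilate the image of the connecting map, so $t\ge2$ and $h(E)\ge12+h(R)$. For $q=1$ this suffices, as $13.5>5\sqrt6$. For $q\ge2$ it suffices because $h(R)+\frac32>(q-0.3)\sqrt6$ and $12>4.3\sqrt6$.

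This completes the proof of Theorem \ref{main}.

\subsection{Large genus}
The same constructions prove Theorem \ref{excess}. Fix $n\ge3$ and let $g\rightarrow\infty$. In Section \ref{lines}, take all three $r_{ij}$ in (ii) equal to $\lfloor\sqrt{2g/3}\rfloor$ and add further line bundles as before. This gives $h\ge(2\sqrt3+2(n-3))y-O(1)$. The two constructions of Section \ref{other} give $h\ge c^2\sqrt{p^2-1}\,y-O(1)$ and $h\ge(4\sqrt{p^2-1}+q-1)y-O(1)$. In all three cases the coefficient of $y$ exceeds $n+0.4$, and the theorem follows.

\section{Dimension in rank two}
Let $\mathcal B$ be the stack of all rank 2 bundles $E$, stable or not, with an isomorphism $\det E\cong\Lambda$ to a fixed line bundle. It is smooth and irreducible, and its rational cohomology is freely generated by the K\"unneth components $\alpha,\beta,\psi_i$ of $c_2(\End_0U)$ \cite{AB}. We first show that effective cycles are detected by $\alpha$ alone.

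\begin{prp}\label{hecke}
If $Z\subset\mathcal B$ is closed and irreducible of codimension $c$, then the coefficient of $\alpha^c$ in its class $[Z]$ is non-zero.
\end{prp}
\begin{prf}
For a reduced divisor $D$ of degree $c$, let $\mathcal H$ be the Hecke correspondence of inclusions $E\subset E'$ with $E\in\mathcal B$ and $E'/E\cong\OO_D$. It is a $(\PP^1)^c$-bundle both over $\mathcal B$ and over the stack $\mathcal B'$ of bundles with determinant $\Lambda(D)$. The inverse image $\tilde Z\subset\mathcal H$ of $Z$ is irreducible, of the same dimension as $\mathcal B'$.

Take a smooth point $E$ of $Z$. If we fix $E'$ and move $E$ in the factor $\PP^1$ belonging to $x\in D$, the tangent vector in $H^1(\End_0E)=H^0(\End_0E\otimes K)^*$ is $\Phi\mapsto\tr(\nu\Phi(x))$. Here $\nu$ is a non-zero nilpotent endomorphism of $E_x$, which up to scale can be prescribed by the choice of $E'$. As $\nu$ varies and $x$ runs over an infinite set, these vectors span $H^1(\End_0E)$. So we can choose $D$ and $E'$ such that the $c$ tangent vectors form a basis of the normal space to $Z$. One fibre of $\tilde Z\rightarrow\mathcal B'$ then has an isolated point, and hence this map is dominant and generically finite.

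For a general $E'$, therefore, the family $(\PP^1)^c\rightarrow\mathcal B$ meets $Z$ in a finite non-empty set, and $[Z]$ pulls back to a non-zero class. The classes $\psi_i$ pull back to zero because they have odd degree. So does $\beta$, because the family is constant away from $D$.
\end{prf}

Now let $\varpi:\tilde C\rightarrow C$ be the unramified double cover defined by a line bundle $\eta$ of order 2, with involution $\sigma$. Let $T$ be a component of $\Nm^{-1}(\Lambda\eta)$, a translate of the Prym variety, of dimension $g-1$. The bundles $E=\varpi_*L$ for $L\in T$ have determinant $\Lambda$, and a suitably normalized Poincar\'e bundle defines a map $T\rightarrow\mathcal B$. We have
\begin{equation}\label{prym}
\End_0E=\eta\oplus\varpi_*(L\otimes\sigma^*L^{-1}).
\end{equation}

\begin{prp}\label{meet}
Every closed irreducible $Z\subset\mathcal B$ of codimension $c\le g-1$ meets the image of $T$.
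\end{prp}
\begin{prf}
The first Chern class of the family $L\otimes\sigma^*L^{-1}$ lies in $H^1(T)\otimes H^1(\tilde C)$. By (\ref{prym}), $c_2(\End_0U)$ therefore pulls back to $H^2(T)\otimes H^2(C)$, and $\beta$ and the $\psi_i$ vanish on $T$. The class $\alpha$ becomes a non-zero multiple of the pull-back of the theta class of $\tilde C$ by the finite map $L\mapsto L\otimes\sigma^*L^{-1}$. So $\alpha^c\neq0$ on $T$, and by Proposition \ref{hecke} the pull-back of $[Z]$ is non-zero.
\end{prf}

We can now prove Theorem \ref{dim}. Let $C$ be general and choose $\eta\neq\OO$ such that $\theta\eta$ is even, so that $h^0(\theta\eta)=0$. For $E=\varpi_*L$, formula (\ref{prym}) identifies the space of Higgs fields with $H^0(\tilde C,A)$, where $A=L\otimes\sigma^*L^{-1}\otimes\varpi^*\theta$ has norm $K$. On $\varpi^*E=L\oplus\sigma^*L$ these fields are off-diagonal, and the bracket (\ref{bracket}) becomes the Prym-Petri map
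\[\Lambda^2H^0(\tilde C,A)\rightarrow H^0(C,K\eta),\qquad a\wedge b\mapsto a\,\sigma^*b-b\,\sigma^*a.\]
Welters's theorem \cite[Theorem 1.11]{Welters} states that, on a general curve, this is injective for every $A$ of norm $K$.

Let $\Sigma\subset\mathcal B$ be the set where (\ref{bracket}) is not injective. On a smooth chart of $\mathcal B$, injectivity means that the map $\kappa$ of (\ref{local}) is a submersion. It then remains a submersion nearby, so $\Sigma$ is closed. We have just seen that $\Sigma$ misses the image of $T$. By Proposition \ref{meet} it has codimension at least $g$.

The locus $\mathcal B_k=\{h\ge k\}$ is locally the inverse image under $\kappa$ of the variety of skew matrices of corank at least $k$. That variety is normal and Cohen-Macaulay of codimension $\binom k2$ \cite{KL}. So every component of $\mathcal B_k$ has codimension at most $\binom k2$, with equality unless it lies in $\Sigma$. This gives the first assertion of the theorem.

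Suppose $\binom k2\le g-2$. The inverse image has the expected codimension, so it is Cohen-Macaulay. It is normal away from $\Sigma$, which meets it in codimension at least 2. Hence $\mathcal B_k$ is normal, and its components are disjoint. But by Proposition \ref{hecke} the product of the classes of two components would be non-zero, so there is at most one. There is one by Theorem \ref{main}. It contains stable bundles, because the bundles which are not stable have codimension at least $g-1$ in $\mathcal B$. This completes the proof.

\begin{rmk}
The theorem cannot be extended to the whole range by showing that the bracket is always injective. For $g\ge6$ every curve has a line bundle $A$ of degree $g-2$ with $h^0(A)\ge2$. A non-split extension of $\OO$ by $A\theta^{-1}$ is stable, and the sections of $A$ define commuting nilpotent Higgs fields on it. Whether $M^s_k$ nevertheless has the expected dimension on a general curve for all $k$ remains open.
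\end{rmk}

\end{document}
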